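\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Pd}{\mathbb{P}}
\newcommand{\Ed}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cg}{c^{\rm glob}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\title[Clustering and cliques: a short proof]{A short proof of the clustering and clique estimates for P.A. random graphs with edge insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the preferential attachment graph which, at time $t$, gains a new vertex with probability $f(t)$ and otherwise gains an edge between old vertices. Alves, Ribeiro and Sanchis proved that if $f$ decreases to zero and is regularly varying with index $-\gamma$, $\gamma\in[0,1)$, then the clique number is $t^{(1-\gamma)/2+o(1)}$ and the global clustering coefficient is $t^{-(1-\gamma)/2+o(1)}$. We give a short and self-contained proof. It rests on two one-step computations, one for the generating function of a degree and one for the product of two degrees. The argument needs only $f(t)\to0$ and $f(t)=t^{-\gamma+o(1)}$, and it improves the error probability from $O(1/\log t)$ to a negative power of~$t$.
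\end{abstract}
\maketitle

\section{Introduction}

The clique number and the global clustering coefficient are two standard measures of cohesion in a network. The first is the size of the largest group of pairwise adjacent vertices. The second is the proportion of paths of length two that are closed into triangles.

In the preferential attachment model of A.-L. Barab\'asi and R. Albert \cite{BA99}, every edge arrives together with a new vertex, and cliques have bounded size. Large cliques appear once edges may also be inserted between old vertices. In \cite{ARS24}, C. Alves, R. Ribeiro and R. Sanchis found the polynomial order of both statistics when new vertices become rare as time passes, and they discovered that the two orders are reciprocal. The purpose of this paper is to prove their theorems directly from the definition of the process, which we now recall.

\subsection{The model}

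The model was introduced in \cite{ARSEdge}. Its parameter is a function $f:\N\to[0,1]$, with the convention $f(1)=1$. Let $Z_1,Z_2,\dots$ be independent, with $Z_s\sim{\rm Ber}(f(s))$. The multigraph $G_1$ consists of a vertex, named $1$, and a loop. Given the history $\cF_s$ up to time $s$, draw two vertices $X_{s+1}$ and $Y_{s+1}$ of $G_s$ with probabilities proportional to the degrees, independently of each other and of the $Z$'s. Then $G_{s+1}$ is obtained by one of two steps.
\begin{itemize}
\item {\bf Vertex-step.} When $Z_{s+1}=1$, a vertex named $s+1$ is created and joined to $X_{s+1}$.
\item {\bf Edge-step.} When $Z_{s+1}=0$, the edge $\{X_{s+1},Y_{s+1}\}$ is added. It may be a loop or repeat an earlier edge.
\end{itemize}
Thus \emph{every vertex is named by its time of birth}. For real $x\ge1$ put
\[
V_x:=\{i\le x: Z_i=1\},\qquad F(x):=\Ed|V_x|=\sum_{i\le x}f(i).
\]
For $i\in V_s$ let $D_s(i)$ be the degree of $i$ in $G_s$, with loops counted twice. Since $G_s$ has $s$ edges, a draw returns $i$ with probability $\pi_s(i):=D_s(i)/(2s)$.

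Let $\widehat G_t$ be the simple graph left when loops are erased and parallel edges are merged. We write $\omega_t$ for its clique number and $d_t$ for the degree of vertex $1$ in it. Its numbers of edges, triangles and cherries (paths of length two) are $\cE_t$, $\Delta_t$ and $\Lambda_t$. The global clustering coefficient is $\cg_t:=3\Delta_t/\Lambda_t$, with $0/0:=0$.

Our hypothesis on $f$ is
\begin{equation}\label{H}\tag{H}
f(t)\to0\quad\text{and}\quad f(t)=t^{-\gamma+o(1)}\quad\text{for some }\gamma\in[0,1).
\end{equation}
By summation it gives $F(x)=x^{1-\gamma+o(1)}$. In \cite{ARS24} it is assumed that $f$ decreases to zero and is regularly varying with index $-\gamma$, that is, $f(at)/f(t)\to a^{-\gamma}$ for all $a>0$. This implies~\eqref{H}. Indeed, $f(2^{k+1})/f(2^k)\to2^{-\gamma}$ yields $f(2^k)=2^{-\gamma k+o(k)}$, and monotonicity handles the times between powers of two.

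\subsection{Main results: Statements and Discussion}

The statements below are slightly stronger forms of Theorems 1--3 of \cite{ARS24} and of their three corollaries.\footnote{Theorem numbers refer to the arXiv version of \cite{ARS24}. The process starts at time $0$ in the introduction of that paper and at time $1$ in its proofs. A shift of time by one preserves \eqref{H}, and is absorbed in the estimates by decreasing $\delta$.} Throughout, ``for large $t$'' means for all $t$ beyond a threshold that depends on $f$ and on the parameter $\delta$ or $\e$ in the statement. Some dependence on $f$ is necessary, here as in \cite{ARS24}: $f$ may equal $1$ on an arbitrarily long initial interval, during which $\widehat G_t$ is a tree.

\subsubsection{Cliques}
For constant $f\equiv p\in(0,1)$, Alves, Ribeiro and Sanchis showed in \cite{ARS17,ARS21} that $\omega_t=t^{(1-p)/(2-p)+o(1)}$. In \cite{DD26}, C. De Ambroggio and U. De Ambroggio reduced the loss in the lower bound to a power of $\log t$. Our first theorem covers every $f$ that tends to zero. Along with a large clique it provides a large star, which we need in order to count cherries.

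\begin{theorem}[Large cliques and large stars]\label{t:large}
Suppose that $f(t)\to0$, and let $\delta\in(0,1)$. For large $t$,
\begin{align}
\Pd\Big(\omega_t\ge\tfrac14F\big(t^{(1-\delta)/2}\big)\Big)&\ge1-t^{-\delta/4}-\exp\Big\{-\tfrac18F\big(t^{(1-\delta)/2}\big)\Big\},\label{e:clique}\\
\Pd\Big(d_t\ge\tfrac14F\big(t^{1-\delta}\big)-1\Big)&\ge1-t^{-\delta/4}-\exp\Big\{-\tfrac18F\big(t^{1-\delta}\big)\Big\}.\label{e:star}
\end{align}
\end{theorem}

With $x=t^{(1-\delta)/2}$, Theorem 1 of \cite{ARS24} asserts for decreasing $f$ that $\omega_t\ge cF(x)/\log t$ outside an event of probability $2/\log t+\exp\{-cF(x\log t)/(4\log t)\}$, where $c=c(f,\delta)>0$. This follows from \eqref{e:clique} with $\delta/2$ in place of $\delta$, because $t^{(1-\delta/2)/2}\ge x\log t$ for large $t$. Since $\omega_t\ge1$, the finitely many remaining $t\ge2$ are covered by taking $c$ small.

Under \eqref{H}, the exponent given by \eqref{e:clique} is the correct one.

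\begin{theorem}[Clique number]\label{t:clique}
Assume \eqref{H} and let $\delta\in(0,1)$. There is $\eta=\eta(\gamma,\delta)>0$ such that, for large $t$,
\[
\Pd\Big(t^{(1-\gamma)(1-\delta)/2}\le\omega_t\le t^{(1-\gamma)(1+\delta)/2}\Big)\ge1-t^{-\eta}.
\]
\end{theorem}

\begin{corollary}[Exponent of the clique number]\label{c:clique}
Under \eqref{H}, $\log\omega_t/\log t\to(1-\gamma)/2$ almost surely.
\end{corollary}

\subsubsection{Clustering coefficient}
The decay exponent of $\cg_t$ was determined in \cite{ARS21} for constant $f$ and in \cite{ARS24} for regularly varying $f$. We prove the latter result in the following form.

\begin{theorem}[Clustering coefficient]\label{t:clustering}
Assume \eqref{H} and let $\delta\in(0,1)$. There is $\eta=\eta(\gamma,\delta)>0$ such that, for large $t$,
\[
\Pd\Big(t^{-(1-\gamma)(1+\delta)/2}\le\cg_t\le t^{-(1-\gamma)(1-\delta)/2}\Big)\ge1-t^{-\eta}.
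\]
\end{theorem}

\begin{corollary}[Exponent of the clustering coefficient]\label{c:clustering}
Under \eqref{H}, $\log\cg_t/\log t\to-(1-\gamma)/2$ almost surely.
\end{corollary}

\begin{corollary}[Inverse relation]\label{c:inverse}
Assume \eqref{H} and let $\delta\in(0,1)$. There is $\eta=\eta(\gamma,\delta)>0$ such that, for large $t$,
\[
\Pd\Big(\omega_t^{-1-\delta}\le\cg_t\le\omega_t^{-1+\delta}\Big)\ge1-t^{-\eta}.
\]
\end{corollary}

One may take $\eta=(1-\gamma)\delta/100$ in all three estimates. The corresponding error probabilities in \cite{ARS24} are of order $1/\log t$.

\subsection{Main technical ideas}

A vertex born at time $i$ typically holds a share of about $1/i$ of the total degree. One therefore expects $i$ and $j$ to be adjacent at time $t$ roughly when $ij\le t$. We prove one estimate on each side of this hyperbola.

Below the hyperbola, we show that after a small fraction of the vertices is discarded, \emph{all} pairs with $ij\le t^{1-\delta}$ are adjacent. The pairs with $i,j\le t^{(1-\delta)/2}$ form the clique, and those with $i=1$ form the star. Above the hyperbola, we show that $i$ and $j$ are adjacent with probability at most $t/(ij)$, which bounds the number of edges. The clique, the star and the number of edges then determine the orders of $\omega_t$, $\Delta_t$ and $\Lambda_t$.

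This last, deterministic, reduction is taken from \cite{ARS24}. What changes is the proof of its three inputs. In \cite{ARS24}, the clique is imported from the constant-$f$ theorem of \cite{ARS17} through a coupling with a doubly-labeled random tree. The star comes from a separate argument based on a degree theorem of \cite{AR}. The edge count uses a tail bound from \cite{ARV}, concentration of the arrival time of the $i$-th vertex, and Karamata theory. None of these is needed here. Apart from Markov's inequality and the Borel--Cantelli lemma, we use only the Chernoff bound \cite[Theorems 2.1 and 2.8]{JLR}: a sum $S$ of independent Bernoulli variables satisfies
\begin{equation}\label{e:chernoff}
\Pd\big(S\le\tfrac12\Ed S\big)\le e^{-\Ed S/8}.
\end{equation}

The other ingredients also have precedents. Joining vertices of high degree during the second half of the process goes back to \cite{ARS17}. Discarding the vertices of low degree by Markov's inequality is the scheme of \cite{DD26} for constant $f$. Most of the work in \cite{DD26} is a lower-tail estimate for a single degree, obtained by comparing its successive hitting times with exponential variables and controlling the errors by the Azuma--Hoeffding inequality. Lemma~\ref{l:tail} below proves such an estimate for every $f$ in a few lines. Its method, comparison with a fractional linear generating function, is classical for branching processes; see A. Agresti \cite{Ag74,Ag75}. Finally, Lemma~\ref{l:pair} is an analogue of the bound $O((ij)^{-1/2})$ of B. Bollob\'as and O. Riordan \cite{BR04} for the Barab\'asi--Albert model, and martingales built from products of degrees appear in the work of T. M\'ori \cite{Mo05}.

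\section{A generating function bound: the lower tail of a degree}\label{s:tail}

For $i\in V_s$, the definition of the model gives
\begin{equation}\label{e:increment}
D_{s+1}(i)-D_s(i)=\mathbf 1\{X_{s+1}=i\}+(1-Z_{s+1})\mathbf 1\{Y_{s+1}=i\}.
\end{equation}
Given $\cF_s$, the two terms are independent Bernoulli variables, and their means add up to $\lambda_sD_s(i)$, where
\begin{equation}\label{e:lambda}
\lambda_s:=\frac{2-f(s+1)}{2s}\le\frac1s .
\end{equation}
We write $\Pd_i$ for the law of the process given $Z_i=1$, and $\Pd_{ij}$ for its law given $Z_i=Z_j=1$. These are the laws of the same model with $f(i)$, respectively $f(i)$ and $f(j)$, replaced by $1$. This description also defines them when the conditioning event is null.

\begin{lemma}[Lower tail of a degree]\label{l:tail}
For every $f$, all integers $1\le i\le m$ and every real $k>0$,
\[
\Pd_i\big(D_m(i)\le k\big)\le\frac{ek}{\mu_{i,m}},\qquad\text{where }\ \mu_{i,m}:=\prod_{s=i}^{m-1}(1+\lambda_s).
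\]
\end{lemma}

\begin{proof}
Let $z\in(0,1)$. A Bernoulli variable $B$ of mean $p$ has $\Ed z^B=1-p(1-z)\le e^{-p(1-z)}$. By \eqref{e:increment} and the inequality $e^{-x}\le1/(1+x)$ for $x\ge0$, we have for $s\ge i$
\[
\Ed_i\big[z^{D_{s+1}(i)}\,\big|\,\cF_s\big]\le\Big(ze^{-\lambda_s(1-z)}\Big)^{D_s(i)}\le\Big(\frac{z}{1+\lambda_s(1-z)}\Big)^{D_s(i)}.
\]
If $z=1/(1+u)$ with $u>0$, the last fraction equals $1/(1+(1+\lambda_s)u)$. Hence the functions $g_s(u):=\Ed_i\big[(1+u)^{-D_s(i)}\big]$ satisfy $g_{s+1}(u)\le g_s((1+\lambda_s)u)$. Iterating, and using $D_i(i)\ge1$, we get
\[
g_m(u)\le g_i(\mu_{i,m}u)\le\frac1{1+\mu_{i,m}u}.
\]
Markov's inequality now gives $\Pd_i(D_m(i)\le k)\le(1+1/k)^k\,g_m(1/k)\le ek/\mu_{i,m}$.
\end{proof}

\section{Proof of Theorem \ref{t:large}: large cliques and large stars}\label{s:large}

We let the degrees grow until time $t/2$ and use the remaining steps to create the edges.

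\begin{proof}[Proof of Theorem \ref{t:large}]
Put $\e:=\delta/3$ and $m:=\lceil t/2\rceil$. Take $t\ge2$ so large that $t^{1-\delta}\le m$ and $f(s)\le1/2$ for all $s>m$. Call a vertex $i\in V_m$ \emph{heavy} if $D_m(i)>t^{1-\e}/i$, and \emph{light} otherwise.

\smallskip
\noindent\underline{Many vertices are heavy.}
Note that $1+\lambda_s=\frac{s+1}{s}\big(1-\frac{f(s+1)}{2(s+1)}\big)$ and that $1-x\ge e^{-2x}$ on $[0,1/2]$. Therefore, for every $i\le m$,
\[
\mu_{i,m}=\frac mi\prod_{s=i+1}^m\Big(1-\frac{f(s)}{2s}\Big)\ge\frac t{2i}\exp\Big\{-\sum_{s\le t}\frac{f(s)}s\Big\}.
\]
The last sum is $o(\log t)$, because $f(s)\to0$. By Lemma \ref{l:tail}, for every $i\le m$,
\begin{equation}\label{e:light}
\Pd_i(i\text{ is light})\le q:=2e\,t^{-\e}\exp\Big\{\sum_{s\le t}\frac{f(s)}s\Big\}=t^{-\e+o(1)}.
\end{equation}
Let $1\le x\le m$. The expected number of light vertices in $V_x$ is at most $qF(x)$, so this number exceeds $F(x)/4$ with probability at most $4q$. By \eqref{e:chernoff}, $|V_x|\le F(x)/2$ with probability at most $e^{-F(x)/8}$. Hence
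\begin{equation}\label{e:heavy}
\Pd\big(V_x\text{ has fewer than }F(x)/4\text{ heavy vertices}\big)\le4q+e^{-F(x)/8}.
\end{equation}

\smallskip
\noindent\underline{Heavy pairs below the hyperbola are adjacent.}
Condition on $\cF_m$, and let $i\ne j$ be heavy vertices with $ij\le t^{1-\delta}$. Then $D_m(i)D_m(j)\ge t^{2-2\e}/t^{1-3\e}=t^{1+\e}$. Degrees never decrease. So for $m\le s<t$ the probability, given $\cF_s$, that the next step adds the edge $\{i,j\}$ is
\[
2\big(1-f(s+1)\big)\frac{D_s(i)D_s(j)}{(2s)^2}\ge\frac{t^{\e-1}}4 .
\]
There are $t-m\ge t/3$ such steps, so all of them fail with probability at most $\exp\{-t^\e/12\}$. By a union bound, outside an event of probability $t^2\exp\{-t^\e/12\}$,
\begin{equation}\label{e:hyperbola}
\text{any two heavy vertices $i\ne j$ with $ij\le t^{1-\delta}$ are adjacent in $G_t$.}
\end{equation}

\smallskip
\noindent\underline{The clique and the star.}
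Suppose that \eqref{e:hyperbola} holds. Then the heavy vertices born by time $t^{(1-\delta)/2}$ form a clique. If moreover vertex $1$ is heavy, it is adjacent to every other heavy vertex born by time $t^{1-\delta}$. By \eqref{e:light}, vertex $1$ is light with probability at most $q$. Since $5q+t^2\exp\{-t^\e/12\}\le t^{-\delta/4}$ for large $t$, applying \eqref{e:heavy} with $x=t^{(1-\delta)/2}$ and with $x=t^{1-\delta}$ proves \eqref{e:clique} and \eqref{e:star}.
\end{proof}

\section{Proof of Theorems \ref{t:clique} and \ref{t:clustering}: clique number and clustering}\label{s:main}

Theorem \ref{t:large} supplies the lower bounds on $\omega_t$, $\Delta_t$ and $\Lambda_t$. The upper bounds come from the next result, which is proved in Section \ref{s:edges}.

\begin{theorem}[Number of edges]\label{t:edges}
Under \eqref{H}, $\Ed[\cE_t]\le t^{1-\gamma+o(1)}$.
\end{theorem}

The two theorems are combined through some well-known counting inequalities.

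\begin{lemma}[Deterministic bounds]\label{l:det}
Suppose that a simple graph has $\cE$ edges, $\Delta$ triangles, $\Lambda$ cherries, clique number $\omega\ge3$ and a vertex of degree $d\ge2$. Then
\[
(\omega/2)^2\le\cE,\qquad(\omega/3)^3\le\Delta\le\cE^{3/2},\qquad(d/2)^2\le\Lambda\le\cE^2 .
\]
\end{lemma}

\begin{proof}
We have $\cE\ge\binom\omega2$, $\Delta\ge\binom\omega3$ and $\Lambda\ge\binom d2$, and $\binom nr\ge(n/r)^r$ for $n\ge r$. A cherry is a pair of edges, so $\Lambda\le\cE^2$. A triangle through a vertex $v$ is determined by an edge between two neighbors of $v$, so there are at most $\min\{\deg(v)^2,\cE\}\le\deg(v)\sqrt{\cE}$ of them. Summing over $v$ gives $3\Delta\le2\cE^{3/2}$.
\end{proof}

\begin{proposition}[Cliques, triangles and cherries]\label{p:counts}
Assume \eqref{H}, let $\e\in(0,1)$ and put $N:=t^{(1-\gamma)/2}$. For large $t$, with probability at least $1-N^{-\e/5}$,
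\begin{equation}\label{e:counts}
\omega_t,\quad\Delta_t^{1/3}\quad\text{and}\quad\Lambda_t^{1/4}\quad\text{all lie in }\big[N^{1-\e},N^{1+\e}\big].
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{l:det}, \eqref{e:counts} holds whenever
\[
\omega_t\ge3N^{1-\e},\qquad d_t\ge2N^{2-2\e},\qquad\cE_t\le\tfrac14N^{2+2\e}.
\]
Apply Theorem \ref{t:large} with $\delta=\e/2$. We have $F(t^{(1-\delta)/2})=N^{1-\e/2+o(1)}$, $F(t^{1-\delta})=N^{2-\e+o(1)}$ and $t^{-\delta/4}\le N^{-\e/4}$. So each of the first two inequalities fails with probability $O(N^{-\e/4})$. By Theorem \ref{t:edges} and Markov's inequality, the third fails with probability at most $N^{-2\e+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:clique} and \ref{t:clustering}]
Take $\e=\delta/10$ in Proposition \ref{p:counts}, so that $N^{-\e/5}=t^{-\eta}$ with $\eta=(1-\gamma)\delta/100$. On the event \eqref{e:counts} we have $N^{1-\delta}\le\omega_t\le N^{1+\delta}$, which is Theorem~\ref{t:clique}. On the same event,
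\begin{equation}\label{e:ratio}
3N^{-1-7\e}\le\cg_t=\frac{3\Delta_t}{\Lambda_t}\le3N^{-1+7\e}.
\end{equation}
Once $N^\e\ge3$, this gives $N^{-1-\delta}\le\cg_t\le N^{-1+\delta}$, which is Theorem \ref{t:clustering}.
\end{proof}

\subsection{Almost sure limits and the inverse relation}

\begin{proof}[Proof of Corollaries \ref{c:clique} and \ref{c:clustering}]
For each $\e$, the error probabilities in Proposition \ref{p:counts} are summable along $t=2^k$. By the Borel--Cantelli lemma, almost surely
\[
\frac{\log\omega_t}{\log t}\to\frac{1-\gamma}2,\qquad
\frac{\log\Delta_t}{\log t}\to\frac{3(1-\gamma)}2,\qquad
\frac{\log\Lambda_t}{\log t}\to2(1-\gamma)
\]
along this sequence. Since $\omega_t$, $\Delta_t$ and $\Lambda_t$ are nondecreasing in $t$ and $\log2^{k+1}/\log2^k\to1$, the limits hold along all integers. It remains to write $\log\cg_t=\log3+\log\Delta_t-\log\Lambda_t$.
\end{proof}

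\begin{proof}[Proof of Corollary \ref{c:inverse}]
Take $\e=\delta/10$ again. On the event \eqref{e:counts}, the bounds \eqref{e:ratio} give $3N^{-8\e}\le\omega_t\cg_t\le3N^{8\e}$, while $\omega_t^\delta\ge N^{10\e(1-\e)}\ge N^{9\e}$. Thus $\omega_t^{-\delta}\le\omega_t\cg_t\le\omega_t^\delta$ once $N^\e\ge3$.
\end{proof}

\section{Proof of Theorem \ref{t:edges}: number of edges in $\widehat G_t$}\label{s:edges}

It remains to bound the probability that two given vertices are adjacent and to sum over pairs.

\begin{lemma}[Probability of an edge]\label{l:pair}
For every $f$ and all integers $1\le i<j\le t$,
\[
\Pd_{ij}\big(i\text{ and }j\text{ are adjacent in }G_t\big)\le\frac t{ij}.
\]
\end{lemma}

\begin{proof}
The bound \eqref{e:lambda} is valid for every $f$, so it applies under $\Pd_{ij}$. For $s\ge i$ it gives $\Ed_{ij}[D_{s+1}(i)\mid\cF_s]\le\frac{s+1}sD_s(i)$. Thus $(\pi_s(i))_{s\ge i}$ is a supermartingale, and since $D_i(i)\le2$,
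\begin{equation}\label{e:one}
\Ed_{ij}[\pi_s(i)]\le\frac1i\qquad(s\ge i).
\end{equation}
Now let $s\ge j$. The product of the increments of $D_s(i)$ and $D_s(j)$ is the indicator that step $s+1$ adds the edge $\{i,j\}$. Given $\cF_s$, this event has probability at most $2\pi_s(i)\pi_s(j)=D_s(i)D_s(j)/(2s^2)$. Expanding the product, we obtain
\[
\Ed_{ij}\big[D_{s+1}(i)D_{s+1}(j)\,\big|\,\cF_s\big]\le\Big(1+\frac2s+\frac1{2s^2}\Big)D_s(i)D_s(j)\le\Big(\frac{s+1}s\Big)^2D_s(i)D_s(j).
\]
So $(\pi_s(i)\pi_s(j))_{s\ge j}$ is a supermartingale too. By \eqref{e:one} and $\pi_j(j)=1/(2j)$,
\begin{equation}\label{e:two}
\Ed_{ij}\big[2\pi_s(i)\pi_s(j)\big]\le\frac1{ij}\qquad(s\ge j).
\end{equation}
Vertex $j$ is joined to $i$ at its birth with probability $\Ed_{ij}[\pi_{j-1}(i)]\le1/i$. By \eqref{e:two}, each of the $t-j$ later steps adds the edge $\{i,j\}$ with probability at most $1/(ij)$. These bounds add up to $1/i+(t-j)/(ij)=t/(ij)$.
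\end{proof}

\begin{proof}[Proof of Theorem \ref{t:edges}]
Lemma \ref{l:pair} and the inequality $\min\{1,x\}\le x^{1-\gamma}$ give
\[
\Ed[\cE_t]\le\sum_{i<j\le t}f(i)f(j)\min\Big\{1,\frac t{ij}\Big\}\le t^{1-\gamma}\Big(\sum_{i\le t}f(i)\,i^{\gamma-1}\Big)^2 .
\]
By \eqref{H}, $f(i)\,i^{\gamma-1}=i^{-1+o(1)}$, so the last sum is $O(t^\e)$ for every $\e>0$.
\end{proof}

\end{document}
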